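# A short proof that RAC-drawability is ∃ℝ-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schaefer proved that it is ∃ℝ-complete to decide whether a graph has a straight-line drawing in which all crossings are at right angles. His result holds with or without a fixed embedding, and even with at most ten crossings per edge. We give a short new proof. Equations are encoded by pairs of diagonals in a grid, and the grid is forced to be axis-parallel by one orthogonal curve that crosses all its edges. The proof needs only five crossings per edge. A small modification gives hardness for graphs of bounded degree.

## 1. Introduction

In a *straight-line drawing*, vertices are distinct points, edges are segments, and no edge passes through a vertex. In particular, edges do not overlap. A *RAC drawing* is a straight-line drawing in which crossing edges are perpendicular. Two drawings are *isomorphic* if a homeomorphism of the plane carries one to the other. The *fixed-embedding* problem asks whether a given drawing is isomorphic to a RAC drawing.

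**Previous results.** RAC drawings were introduced by Didimo, Eades and Liotta [3]. Argyriou, Bekos and Symvonis [1] proved that RAC-drawability is NP-hard, and Bieker [2] showed that it lies in ∃ℝ. Schaefer [5] proved ∃ℝ-completeness, with or without a fixed embedding, even with at most ten crossings per edge. The journal version [6] states the bound as eleven. In [5] he asks whether this number can be lowered, and whether the problem stays hard for bounded degree.

**Results.** We prove the following.

**Theorem 1.** *Given a system of polynomial equations of degree at most two with integer coefficients, one can construct in polynomial time a graph G and a drawing D of G with at most five crossings per edge, such that:*

*(a) if the system has a real solution, then G has a RAC drawing isomorphic to D;*

*(b) if G has any RAC drawing, then the system has a real solution.*

*Consequently, RAC-drawability is ∃ℝ-complete, with or without a fixed embedding. For every k ≥ 5, this remains true when at most k crossings per edge are promised, and also when they are required.*

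The case k = 10 is Schaefer's theorem. Section 7, which is not needed for Theorem 1, shows that G can also be given bounded degree.

**What is simpler.** The proof in [5] first introduces a drawing model with angle-constrained junctions. In that model it builds gadgets for variables, copying, turning, the constant 2, negation, addition, reciprocals and multiplication, and routes wires between them. It then simulates the junctions by "double caps", which need a case analysis and a theorem on forcing empty faces.

Here the variables are the row heights of one grid, so there are no wires, and all the arithmetic is a three-line table. One further gadget, with two extra crossing edges, forces a right angle. Every crossing that has to be forced topologically is forced by the non-planarity of K₅.

We use two general facts about ∃ℝ. Solvability of the systems in Theorem 1 is ∃ℝ-complete [7]. A problem lies in ∃ℝ if a witness made of real numbers can be verified in polynomial time on a real RAM [4]. The second fact gives membership for all our variants. Given vertex coordinates, check the RAC condition and count crossings. For a fixed embedding, also compute the plane graph obtained by turning crossings into vertices, and compare it with that of the given drawing.

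Three ideas come from [5]: making an edge uncrossable by replacing it with many paths of length two, shifting variables above 1, and using diagonals to force a square. Everything we need about them is proved below.

## 2. Forcing a crossing

**Fact** ([3]). *In a RAC drawing, no edge crosses two edges that share an endpoint.*

Indeed, if an edge at v crosses e, it does so at the foot of the perpendicular from v to e. Two such edges would overlap.

Let H be a graph with N edges, each declared *thin* or *thick*. Let H\* be obtained by replacing every thick edge with 4N paths of length two.

A *wheel* in H is a subgraph of thick edges. It consists of a cycle (the *rim*), a further vertex (the *hub*), and paths from the hub to some rim vertices (the *pins*). These paths are otherwise disjoint from each other and from the rim. Two paths P and Q *alternate* on a wheel if they are vertex-disjoint, they meet the wheel only in their ends, and these ends are four pins that belong alternately to P and Q along the rim.

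**Lemma 2.** *If P and Q alternate on a wheel, then in every RAC drawing of H\* a thin edge of P crosses a thin edge of Q.*

*Proof.* For each thick edge in turn, choose one of its 4N paths that crosses no thin edge and no previously chosen path. This is possible: there are fewer than 2N edges to avoid, and by the Fact each crosses at most two of the 4N paths. We obtain a drawing of H in which the thick edges are uncrossed curves.

Choose a simple arc in the image of P joining its ends, and likewise for Q. If no thin edge of P crossed a thin edge of Q, then these two arcs, the rim and four spokes would form a crossing-free drawing of K₅. ∎

## 3. Arithmetic in a grid

**Lemma 3.** *A system as in Theorem 1 can be transformed in polynomial time into a system S of equations of the forms*

- *(E) xᵢ = xⱼ, with i < j,*
- *(A) xₖ = xᵢ + xⱼ, with i < j < k,*
- *(M) xₖ² = xᵢ(xᵢ + xⱼ), with i < j < k,*

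*so that the original system has a real solution if and only if S has a positive solution.*

*Proof.* Write each variable as a difference of two new ones. If the system is solvable, it now has a solution with all variables greater than 1.

Double each equation and replace each 2yz by (y+z)² − y² − z². Move negative terms to the other side, and add 1 to both sides. Each side is now a positive integer combination of 1, variables, and squares v², where v is a variable or a sum of two variables.

Replace each such square by 1 + t, with a new variable t and the equation v² = 1·(1+t). If v > 1, then t > 0. Introduce variables for all partial sums, producing the coefficients by repeated doubling.

Now replace the constant 1 by a new variable u. All equations become homogeneous, so any positive solution can be scaled to have u = 1. Finally, to meet the conditions on the indices, write each equation in fresh copies of its variables, tied to the originals by (E). ∎

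Let S have n variables and m equations. Take a *board* of unit squares with integer corners. It has rows 1, …, 2n+1, numbered upwards, and columns 1, …, 3m+1. The height of row 2i will represent xᵢ. The t-th equation gets the columns 3t−1 and 3t, in which we mark *blocks* as follows.

- For (E), the squares of the left column in rows 2i and 2j are *unit blocks*.
- For (A) and (M), the left square in row 2i and the right square in row 2j are unit blocks. The two squares in row 2k together form a *double block*.

```
           +-------+
  row 2k   |   X   |
           +---+---+
           :   :   :
           +---+---+
  row 2j   |   | X |
           +---+---+
           :   :   :
           +---+---+
  row 2i   | X |   |
           +---+---+
```
*Figure 1. The three blocks of an equation (A) or (M).*

Blocks touch neither each other nor the boundary of the board. Call the remaining squares *free*. The first column and all odd rows are free, so the free squares are connected through shared sides.

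Cut each free square into four *cells* of side ½. The corners and sides of the cells form a graph, the *grid*. A grid vertex is *white* if exactly one of its coordinates is an integer, and *black* otherwise. Every grid edge joins a white vertex to a black one.

Add two *diagonals* to each block. One goes from the lower left corner to the upper right corner. The other goes from the upper left corner to the lower right corner, with one exception: in the double block of an equation (M), it ends at the midpoint of the bottom side. All ends of diagonals are black.

Suppose a block is drawn as a rectangle of height h, with column width w, or with column widths w and w′ from left to right. Then its diagonals cross, and we have the following table.

| block | directions of the diagonals | perpendicular if and only if |
|---|---|---|
| unit | (w, h), (w, −h) | h = w |
| double, (A) | (w+w′, h), (w+w′, −h) | h = w + w′ |
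| double, (M) | (w+w′, h), (w, −h) | h² = w(w + w′) |

**Lemma 4.** *If the grid with its diagonals has a RAC drawing in which all grid edges are axis-parallel, then S has a positive solution.*

*Proof.* A 4-cycle with axis-parallel, non-overlapping edges is a rectangle, so every cell is drawn as a rectangle. Two cells that share an edge lie on opposite sides of it, since otherwise edges would overlap.

Rotate and reflect the drawing so that the edges of one cell point in the same directions as on the board. This property passes from a cell to its neighbours, so it holds for all grid edges.

Hence the blocks are rectangles. Each row has a well-defined height, because the grid paths bounding it are unbroken. Likewise each column has a well-defined width, at least up to the bottom side of its double block, if it has one. Its unit blocks lie below the double block because i, j < k.

Let xᵢ be the height of row 2i. By the table, each unit block makes the width of its column equal to the height of its row. This gives the equations (E), and the double blocks then give (A) and (M). ∎

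It remains to force the grid edges to be axis-parallel.

## 4. The construction

We construct H together with a straight-line drawing on the board. Grid edges and diagonals are thin. We add an orthogonal polygon separating the white vertices from the black ones, a gadget at each of its corners, and thick trees on both of its sides.

### Tiles

We first fix a tiling of the plane, which Section 6 uses to stretch the drawing. Consider a block whose diagonals cross at o. For any two consecutive integer points u, v on its boundary, choose a point c inside the triangle uov and equidistant from u and v. The triangles ucv, uoc and voc are *tiles*, and we call the isosceles triangle ucv a *tent*. Make the same rational choices in all blocks of the same kind. The other tiles are the unit squares of the plane outside the blocks.

### The ruler

Call two white vertices neighbours if they are opposite corners of a cell. The four white vertices of a free square form a cycle of neighbours, and adjacent free squares share a white vertex. So the neighbour graph is connected. Fix a spanning tree of it. Each tree edge corresponds to a cell.

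For a small constant ε > 0, let K be the union of

- the square w + [−2ε, 2ε]² for every white vertex w, and
- the cell of every tree edge, shrunk by ε on each side.

Each shrunk cell overlaps a corner of the square at each of its two white vertices. There are no other intersections. The pieces are thus glued in the pattern of a tree, and K is a topological disc.

The boundary of K is a simple axis-parallel polygon, the *ruler*. White vertices lie inside it and black vertices outside. It crosses each grid edge exactly once, and each of its sides crosses at most one grid edge. For small ε, the set K meets the blocks only within tents, away from their slanted sides. In particular it misses the diagonals.

### Corner gadgets

Around each corner of the ruler take a tiny square *box*. Choose local coordinates in which the box is [−3, 3]² and the two sides of the ruler leave the origin along the positive axes.

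Extend the side f on the x-axis to a vertex p = (−2, 0). Extend the side f′ on the y-axis to a vertex p′ = (0, −2). The corner itself becomes a crossing. Add two thin edges aa′ and bb′, where

a = (−1, 1), a′ = (−1, −2), b = (−2, −1), b′ = (1, −1).

Let s = (−3, −3), and call s the *port* of the box. Add a wheel whose rim is the polygon

s, (−3, 1), a, p, b, a′, p′, b′, (1, −3).

Its pins are the seven named points. Its hub and its polygonal spokes lie inside the rim. No edge of the wheel is crossed.

```
                  f'
                  |
. . . . . . a     |
.        .  |     |
.     p-----+-----+----------- f
.     .     |     |
.     b-----+-----+-----b'
.        .  |     |  .  .
.           a'. . p'    .
.                       .
s . . . . . . . . . . . .
```
*Figure 2. A corner gadget. The rim is dotted and crossings are marked +. The hub and spokes are not shown.*

Take one more tiny square box, centred at a point of the ruler that is not a corner, and delete the part of the ruler inside it. Put a wheel in this box, the *root wheel*, with the boundary of the box as its rim. It has four pins. Two are the loose ends of the ruler. The other two are its *ports*: two corners of the box, one on each side of the ruler.

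We choose all boxes disjoint from each other and from the grid, and meeting the blocks only within tents.

The ruler has now become a sequence of thin *ruler edges* f₁, …, fᵣ. The sequence starts and ends on the root wheel, and consecutive edges cross in a corner gadget.

### Thick trees

Removing the ruler and the boxes from the plane leaves two connected regions, the *inside* and the *outside*. The grid and the diagonals cut these into open polygonal regions, the *rooms*.

In each room draw a thick polygonal tree whose leaves are the grid vertices and ports on the boundary of the room. Apart from its leaves, the tree stays in the open room. If there is only one such vertex, the tree is just that vertex. Let T₁ be the union of the inside trees and T₂ the union of the outside trees.

*Both T₁ and T₂ are connected.* To see this, note that each grid edge is cut into two pieces by the ruler, and each diagonal is cut into two pieces by the other diagonal of its block. Every piece ends at a grid vertex. The rooms on the two sides of a piece both have this vertex on their boundary, so their trees meet. Since the inside is connected, one can pass from any inside room to any other by crossing pieces. The same holds for the outside.

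The graphs T₁ and T₂ are disjoint. T₁ contains all white vertices and T₂ all black vertices. Together they contain all ports, and they meet the wheels nowhere else.

### The graph and its drawing

Subdivide the thick curves so that each thick edge is a segment lying in one tile. This completes H and its drawing.

The construction takes polynomial time. The bounded rooms come in a constant number of shapes. In the unbounded room, a path around the board with a branch to each leaf will do.

Thick edges have no crossings. Grid edges and diagonals have one each, and the edges aa′ and bb′ have two. A ruler edge has at most two crossings at each end and at most one with the grid, so at most five in all.

Let G = H\*. Obtain D by drawing the paths that replace each thick edge as a narrow, crossing-free bundle along that edge. Then D has at most five crossings per edge.

## 5. From a RAC drawing to a solution

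We prove Theorem 1(b). Consider any RAC drawing of G.

**Step 1: consecutive ruler edges are perpendicular.** Take a corner gadget with wheel W. Its pins have the cyclic order

s, a, p, b, a′, p′, b′.

The union of T₁, T₂ and all wheels other than W is a connected thick graph, because the root wheel joins T₁ to T₂. It meets W only in s, and it contains the far ends of f and f′. So there is a path from p to s that meets W only in its ends and whose only thin edge is f. There is a similar path from p′ to s whose only thin edge is f′.

We apply Lemma 2 three times.

- The path from p to s alternates with aa′, so f crosses aa′.
- The edges aa′ and bb′ alternate, so they cross.
- The path from p′ to s alternates with bb′, so f′ crosses bb′.

Thus f ⊥ aa′ ⊥ bb′ ⊥ f′, and so f ⊥ f′. After rotating the drawing, all ruler edges are axis-parallel.

**Step 2: every grid edge crosses a ruler edge.** Join f₁, …, fᵣ into a path P, using the rim path p, b, a′, p′ in each corner gadget. This path avoids T₁ and T₂.

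Let e be a grid edge. Form a path Q that starts at the inside port of the root wheel, runs through T₁ to the white end of e, traverses e, and runs through T₂ to the outside port of the root wheel. Then P and Q alternate on the root wheel. The only thin edge of Q is e, and the thin edges of P are the ruler edges. By Lemma 2, e crosses a ruler edge.

Hence all grid edges are axis-parallel. By Lemmas 4 and 3, the given system has a real solution. ∎

## 6. From a solution to a RAC drawing

We prove Theorem 1(a). By Lemma 3, S has a positive solution.

Give row 2i the height xᵢ. Give the left and right columns of each equation the widths xᵢ and xⱼ, where i and j are the indices in that equation. Keep all other heights and widths equal to 1. This defines a stretching of the plane, (x, y) ↦ (φ(x), ψ(y)), where φ and ψ are increasing and are affine between consecutive integers.

Draw straight diagonals in the stretched blocks. By the table, they are perpendicular. Tile each stretched block by the rule of Section 4.

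Define a homeomorphism Φ of the plane as follows. Outside the blocks it is the stretching. Inside a block it maps each triangular tile affinely to the corresponding tile of the stretched block. These maps agree on common boundaries.

The map Φ keeps every edge of H straight:

- A thick edge lies in one tile, on which Φ is affine.
- A diagonal consists of two tile sides meeting at o, and is mapped to the corresponding new diagonal.
- Every other edge is horizontal or vertical and is covered by square tiles and tents. On each of these, Φ only translates and rescales the two axes. For tents this holds because both triangles are isosceles, with parallel bases. So the edge stays horizontal or vertical.

Every crossing is between a horizontal and a vertical edge, or between the two diagonals of a block. The image under Φ is therefore a RAC drawing of H. Replacing its thick edges by narrow bundles, ordered as in D, gives a RAC drawing of G isomorphic to D.

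This completes the proof of Theorem 1. ∎

## 7. Bounded degree

**Theorem 5.** *In Theorem 1, G can be chosen with maximum degree at most 440.*

*Proof.* Choose the trees in the rooms with maximum degree three. A grid vertex has at most five thin edges, so it lies on at most five rooms. A hub has degree at most seven. Thus H has maximum degree at most 10.

Replace each thick edge by only eleven paths of length two, and call their edges *strands*. For each strand, add three new vertices adjacent to both of its ends. The resulting graph G has maximum degree at most 10 · 11 · 4 = 440. The new parts can be drawn without crossings close to the thick edges, so the crossing count and Section 6 are unchanged.

We claim that no two strands cross in a RAC drawing of G. Suppose uv crosses xy, and let xyz be one of the triangles added on xy. By the Fact, uv crosses no other side of this triangle. So we may assume that u lies inside it and v outside.

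An edge from v into the triangle enters it perpendicularly to a side, and hence at the unique point of the triangle nearest to v. Since edges do not overlap, u is the only neighbour of v inside the triangle. (This observation is from [3].) The three vertices added on uv therefore lie outside. Together with v, they give u four neighbours outside the triangle. Two of the four edges cross the same side, which contradicts the Fact. This proves the claim.

The proof of Lemma 2 now applies to a pair P, Q whenever each thick edge has a path crossed by no thin edge of P ∪ Q. We check this for both steps of Section 5.

In Step 1, each pair P, Q has two thin edges in total. They cross at most four of the eleven paths.

In Step 2, the edge e crosses at most two of the paths. The ruler edges are already known to be axis-parallel, so they cross only axis-parallel strands. There are at most four such strands at each end of the thick edge. So at most 2 + 8 = 10 of the eleven paths are crossed.

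Hence Section 5 applies to the new graph as well. ∎
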